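\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Att}{\mathcal{R}}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Which convex sets of linear perturbations force weak compactness of sublevel sets?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a quasi-complete locally convex space and let $f:X\to\R\cup\{+\infty\}$ be a proper function such that $f-x^*$ has a minimizer for each $x^*$ in a convex absorbing set $U\subseteq X^*$. No topological condition is imposed on $U$. We show that the closure of $\{f\le\inf f+\gamma\}$ in the algebraic dual of $X^*$ lies in $X+\gamma U^\bullet$, where $U^\bullet$ is the polar of $U$, and that the constant $\gamma$ is optimal. A sequential form of this inclusion gives a necessary and sufficient condition on $U$ for all such functions to have relatively weakly compact sublevel sets. The theorem of P\'erez-Aros and Thibault on Mackey open sets is a special case. We also deduce that a Banach space is reflexive as soon as the norm-attaining functionals have nonempty weak interior in the dual sphere.
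\end{abstract}

\section{Introduction}

Our starting point is a theorem of P. P\'erez-Aros and L. Thibault \cite[Theorem 3.9]{PT}.

\begin{theorem}\label{thm:PT}
Let $X$ be a complete locally convex space, $U\subseteq X^*$ a Mackey open set and $f:X\to\R\cup\{+\infty\}$ a proper function. If $f-x^*$ has a minimizer for each $x^*\in U$, then the sublevel sets of $f-x^*$ are relatively weakly compact for each $x^*\in U$.
\end{theorem}

For a Banach space and $U=X^*$, this functional version of James' theorem \cite{James} is due to J. Saint Raymond \cite{SR}; see also W. B. Moors \cite{Moors}. Mackey open sets in duals of Banach spaces were treated independently by F. Delbaen and J. Orihuela \cite{DO1,DO2}; see also \cite{FM}. The theorem fails for norm open sets, as the norm of a nonreflexive space shows. For such sets W. B. Moors and S. J. White \cite[Section 4.3]{MW} proved the following.

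\begin{theorem}\label{thm:MW}
Let $X$ be a Banach space and $\varphi$ a continuous convex function on a norm open convex set $U\subseteq X^*$. If $\partial\varphi(x^*)\subseteq X^{**}$ meets $X$ for each $x^*\in U$, then $\partial\varphi(x^*)\subseteq X$ for each $x^*\in U$.
\end{theorem}

These results leave open which sets $U$ can be used in Theorem \ref{thm:PT}, and what remains true for the others. We answer both questions for all convex sets with nonempty algebraic interior, in any quasi-complete space. The answers are simplest in a Fr\'echet space. Let $U$ be convex and absorbing, and let $f-x^*$ have a minimizer for each $x^*\in U$. Then every sequence in $\{f\le\inf f+\gamma\}$ has a subsequence $(x_{n_k})$ such that, for some $x\in X$,
\[
\limsup_k\,\la x^*,x_{n_k}-x\ra\le\gamma\quad\text{for all }x^*\in U
\]
(Theorem \ref{thm:main}). Consequently, $U$ forces relative weak compactness of the sublevel sets if and only if every sequence $(x_n)$ with $\sup_{x^*\in U}\limsup_n\la x^*,x_n\ra<+\infty$ is relatively weakly compact (Theorem \ref{thm:char}).

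Many sets with empty Mackey interior pass this test. For instance, all weakly open sets do so exactly when the Banach space $X$ is weakly sequentially complete (Corollary \ref{cor:wsc}). Examples show that the criterion fails if either convexity or the algebraic interior is dropped. We do not characterize the nonconvex sets that suffice, but Corollary \ref{cor:point}, on minimizing nets, needs no convexity. Finally, M. Jim\'enez Sevilla and J. P. Moreno \cite{JM}, following \cite{DGS}, showed that a Banach space is reflexive if the norm-attaining functionals have nonempty weak interior in the dual sphere, provided the space is separable or its dual has a suitable point of continuity property. Corollary \ref{cor:refl} removes these provisos.

The proof builds on the construction of non-attaining functionals by R. C. James \cite{James} and J. D. Pryce \cite{Pryce}. The new point is to run it for infinitely many functions, chosen during the construction, so that one direction spoils attainment at arbitrarily small scales. Simultaneous non-attainment on finitely many sets was studied in \cite{DO3}. Related estimates of the closure of a set in the bidual are the quantitative James theorem of \cite{CKS} and the one-sided results of \cite{COP}.

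\section{Notation and preliminaries}

In what follows $X$ is a real Hausdorff locally convex space which is \emph{quasi-complete}, that is, its closed bounded sets are complete. Let $X^\#$ be the algebraic dual of the topological dual $X^*$. We always give $X^\#$ the topology of pointwise convergence on $X^*$. Its dual is then $X^*$, its closed bounded sets are compact, and it contains $(X,w)$. So a bounded subset of $X$ is relatively weakly compact if and only if its closure in $X^\#$ lies in $X$.

We write $\delta_A$ and $\sigma_A$ for the indicator and support functions of a set $A$. The polars of $A\subseteq X^\#$ and of $U\subseteq X^*$ are
\[
A^\circ:=\{x^*\in X^*:\sigma_A(x^*)\le1\},\qquad U^\bullet:=\{u\in X^\#:\sigma_U(u)\le 1\}.
\]
The \emph{algebraic interior} $U^i$ consists of the $x^*$ such that, for each $y\in X^*$, one has $x^*+[0,t]y\subseteq U$ for some $t>0$. The set $U$ is \emph{absorbing} if $0\in U^i$. In that case $U^\bullet$ is compact and $\{\sigma_U\le\gamma\}=\gamma U^\bullet$ for all $\gamma\ge0$.

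Throughout, $f:X\to\R\cup\{+\infty\}$ is proper; it need not be convex or lower semicontinuous. We put $\lev_f(\gamma):=\{x\in X:f(x)\le\gamma\}$ and
\[
\Att(f):=\{x^*\in X^*: f-x^*\text{ has a minimizer}\}.
\]
The conjugate and the biconjugate are
\[
f^*(x^*):=\sup_{x\in X}\big(\la x^*,x\ra-f(x)\big),\qquad
f^{**}(u):=\sup_{x^*\in X^*}\big(\la x^*,u\ra-f^*(x^*)\big),
\]
the latter being defined for all $u\in X^\#$. Clearly $\Att(f)\subseteq\dom f^*$ and $f^{**}\le f$ on $X$. If $\dom f^*\ne\emptyset$, the epigraph of $f^{**}$ is the closed convex hull in $X^\#\times\R$ of the epigraph of $f$. If $\dom f^*$ is absorbing, the sublevel sets of $f^{**}$ are closed and bounded, hence compact.

We use three classical results.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{If $z\in X^\#\setminus X$ lies in the closure of a bounded subset of $X$, there are a circled convex $w^*$-compact set $D\subseteq X^*$ and $\theta>0$ such that $0$ is in the $w^*$-closure of $\{y\in D:\la y,z\ra>\theta\}$.} Indeed, a closed bounded convex subset of $X$ is complete, hence weakly closed in the completion of $X$. So $z$ is not in the completion. By Grothendieck's theorem \cite[IV.6.2]{SW}, its restriction to some closed circled convex equicontinuous set $D$ is not $w^*$-continuous, and hence not $w^*$-continuous at $0$.
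\item\label{P2} (Eberlein \cite[IV.11.2]{SW}) \emph{If every sequence in $A\subseteq X$ has a weak cluster point in $X$, then $A$ is relatively weakly compact.}
\item\label{P3} (Namioka \cite{Nam}) \emph{A weakly compact subset $K$ of a Fr\'echet space is fragmentable}: there is a metric on $K$ for which each nonempty subset of $K$ has nonempty relatively weakly open subsets of arbitrarily small diameter. The Fr\'echet case follows from the Banach case applied to each continuous seminorm.
\end{enumerate}

For any decreasing sequence $(M_j)$ of infinite subsets of $\N$ there is an infinite $M\subseteq M_1$ with every $M\setminus M_j$ finite. We call $M$ a \emph{diagonal set}.

\section{Main results}

Everything will be derived from Theorem \ref{thm:basic}, a criterion for an element of $X^\#$ to belong to $X$. Its proof needs two lemmas. The first is a version of Pryce's subsequence argument \cite{Pryce}.

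\begin{lemma}\label{lem:pryce}
Let $(y_k)$ be a sequence in a $w^*$-compact set $D\subseteq X^*$. For an infinite $M\subseteq\N$ put
\[
H(M):=\Big\{h\in D:\ \liminf_{k\in M}\la y_k,x\ra\le\la h,x\ra\le\limsup_{k\in M}\la y_k,x\ra\ \text{ for all }x\in X\Big\}.
\]
Let $\Sigma$ be a countable set of pairs $(w,\mu)\in X^*\times\R_+$ with $f^*$ bounded on $w-\mu D$. Then there is $M$ such that $h\mapsto f^*(w-\mu h)$ is constant on $H(M)$ for every $(w,\mu)\in\Sigma$.
\end{lemma}

\begin{proof}
Each $H(M)$ contains a $w^*$-cluster point of $(y_k)$, and $H(M')\subseteq H(M)$ when $M'\setminus M$ is finite. Fix $M$, $(w,\mu)\in\Sigma$ and $\epsilon>0$, and let $\beta:=\sup_{h\in H(M)}f^*(w-\mu h)$. Choose $h_0\in H(M)$ and $x\in X$ with $\la w-\mu h_0,x\ra-f(x)>\beta-\epsilon$. Choose $M'\subseteq M$ along which $\la y_k,x\ra$ tends to $\liminf_{k\in M}\la y_k,x\ra$. Every $h\in H(M')$ satisfies $\la h,x\ra\le\la h_0,x\ra$, so $\beta-\epsilon<f^*(w-\mu h)\le\beta$. Do this successively for all pairs in $\Sigma$ and all $\epsilon=1/i$, and take a diagonal set.
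\end{proof}

The second lemma is James' construction, with one more function added at each step. Put
\[
\Delta:=\{a\in\ell_1:a\ge0,\ \|a\|_1\le1\},\quad P_m:=\{b\in\Delta:\|b\|_1=1,\ b_k=0\text{ for }k<m\}.
\]

\begin{lemma}\label{lem:james}
Let $\mathcal Q_1,\mathcal Q_2,\dots$ be nonempty families of bounded continuous convex functions on $\Delta$, all with the same pointwise infimum $\rho$. Assume that $\rho$ is convex, $\rho(0)=0$ and $\rho\ge\theta\|\cdot\|_1$ for some $\theta>0$. Then there are $q_j\in\mathcal Q_j$, $a,a^n\in\Delta$ and $r^n\in P_n$ such that $a=a^n+2^{-n}r^n$ and
\[
2^n\big(q_j(a)-q_j(a^n)\big)\ge\theta/2\quad\text{whenever }n\ge j\ge1.
\]
\end{lemma}

\begin{proof}
Call a convex set $C\subseteq P_1$ \emph{large} if it meets every $P_m$. If $\varphi$ is bounded and convex on a large set $C$ and $\epsilon>0$, then $\varphi$ oscillates by at most $\epsilon$ on some large subset of $C$. Indeed, the numbers $\inf_{C\cap P_m}\varphi$ increase to a finite limit $l$, and $\{b\in C\cap P_m:\varphi(b)\le l+\epsilon/2\}$ works for $m$ large.

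Put $q_0:=\rho$, $a^0:=0$ and $C_0:=P_1$. We construct $a^n\in\Delta$ with $\|a^n\|_1=1-2^{-n}$, large sets $C_n$ and functions $q_n\in\mathcal Q_n$ ($n\ge1$) such that the convex functions
\[
\varphi_{n,j}(b):=2^n\big(q_j(a^n+2^{-n}b)-q_j(a^n)\big),\qquad b\in P_1,
\]
satisfy
\begin{equation}\label{eq:inv}
\inf_{C_n}\varphi_{n,j}>\theta/2\quad\text{for }0\le j\le n.
\end{equation}
This holds for $n=0$. Suppose it holds for $n$, and take $\epsilon>0$ so small that these infima exceed $\theta/2+\epsilon$. Choose a large set $C_{n+1}\subseteq C_n\cap P_{n+1}$ on which $\varphi_{n,0},\dots,\varphi_{n,n}$ all oscillate by at most $\epsilon$. Pick $b^{n+1}\in C_{n+1}$ and put $a^{n+1}:=a^n+2^{-n-1}b^{n+1}$. By convexity, $2^{n+1}(q_j(a^{n+1})-q_j(a^n))\le\varphi_{n,j}(b^{n+1})$. So for $b\in C_{n+1}$ and $j\le n$,
\[
\varphi_{n+1,j}(b)\ge2\varphi_{n,j}\Big(\frac{b+b^{n+1}}2\Big)-\varphi_{n,j}(b^{n+1})\ge\inf_{C_n}\varphi_{n,j}-\epsilon .
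\]
This gives \eqref{eq:inv} at step $n+1$ for $j\le n$. Any $q_{n+1}\in\mathcal Q_{n+1}$ majorizes $\rho$, so
\[
\varphi_{n+1,n+1}\ge\varphi_{n+1,0}-2^{n+1}\big(q_{n+1}(a^{n+1})-\rho(a^{n+1})\big).
\]
Choosing $q_{n+1}$ with $q_{n+1}(a^{n+1})$ close enough to $\rho(a^{n+1})$ completes the induction.

Let $a:=\lim_n a^n$ and $r^n:=\sum_{i>n}2^{n-i}b^i$. Then $a=a^n+2^{-n}r^n$, and $r^n$ lies in $P_n$ and in the closure of $C_n$. By continuity, $\varphi_{n,j}(r^n)\ge\theta/2$ for $1\le j\le n$.
\end{proof}

\begin{theorem}\label{thm:basic}
Let $V\subseteq X^*$ be convex, with $0\in V$ and $\lambda V\subseteq\dom f^*$ for some $\lambda>1$. Assume that $V+N\subseteq\Att(f)$ for some absorbing set $N$. Then every $z\in X^\#$ with
\[
f^{**}(z)=\sup_{v\in V}\big(\la v,z\ra-f^*(v)\big)<+\infty
\]
belongs to $X$.
\end{theorem}

\begin{proof}
Adding a constant to $f$, we may assume $f^{**}(z)=0$. Suppose that $z\notin X$.

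\textbf{Step 1: a Banach space of directions.} For each $\epsilon>0$, the point $z$ lies in the closure of $\{x\in X:f^{**}(x)\le\epsilon\}$. This set is bounded because $N\subseteq\dom f^*$. Take $D$ and $\theta$ as in \ref{P1}, and let $E$ be the linear span of $D$, a Banach space with unit ball $D$. On $E$ the function $f^*$ is convex and lower semicontinuous, with absorbing domain. By Baire's theorem it is bounded above on $\eta D$ for some $\eta>0$. For $v\in V$ and $y\in\eta D$,
\[
f^*\big(v+(1-\lambda^{-1})y\big)\le\lambda^{-1}f^*(\lambda v)+(1-\lambda^{-1})f^*(y).
\]
Also $f^*$ has a $w^*$-continuous affine minorant. After multiplying $D$ and $\theta$ by a small positive number, we may thus assume that $f^*$ is bounded on $v+3D$ for each $v\in V$. In particular $f^*(v+\cdot)$ is continuous on $2D$ for the norm of $E$.

\textbf{Step 2: two sequences.} Choose $v_j\in V$ with $f^*(v_j)-\la v_j,z\ra\to0$, and let $W:=\co\{v_j:j\ge1\}$. Choose alternately $y_n\in D$ and $x_n\in X$ such that
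\begin{gather*}
\la y_n,z\ra>\theta,\qquad|\la y_n,x_i\ra|<1/n\quad(i<n),\\
f^{**}(x_n)\le1/n,\qquad|\la w,x_n-z\ra|<1/n\quad(w\in\{v_1,\dots,v_n,y_1,\dots,y_n\}).
\end{gather*}
Apply Lemma \ref{lem:pryce} to the pairs $(v+\sum_ka_ky_k,\|a\|_1)$, where $v$ is a rational convex combination of the $v_j$ and $a\in\Delta$ is rational and finitely supported. Replace $(y_k)$ by the resulting subsequence, and write $H$ for the corresponding set $H(M)$. We still have $\la y_k,z\ra>\theta$ and $\lim_n\la y_k,x_n\ra=\la y_k,z\ra$ for each $k$, and $\lim_k\la y_k,x_n\ra=0$ for each $n$. Hence every $h\in H$ vanishes at every $x_n$.

\textbf{Step 3: functions on $\Delta$.} For $h\in H$ define a bounded operator $T_h:\ell_1\to E$ by $T_ha:=\sum_ka_k(y_k-h)$. It maps $\Delta$ into $2D$. Put
\[
g(v,a):=f^*(v+T_ha)-\la v,z\ra,\qquad v\in W,\ a\in\Delta.
\]
This number does not depend on $h\in H$. For rational $v$ and $a$ as above, this is the choice of the subsequence. It extends to all $a\in\Delta$ by Step 1. It then extends to all $v\in W$, because a lower semicontinuous convex function is continuous on each polytope in its domain \cite[Theorem 10.2]{Rock}.

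The function $g$ is jointly convex, and it is bounded and continuous in $a$ for each $v$. For finitely supported $a\in\Delta$,
\[
f^*(v+T_ha)\ge\la v+T_ha,x_n\ra-f^{**}(x_n)\ge\Big\la v+\sum_ka_ky_k,x_n\Big\ra-\frac1n .
\]
Letting $n\to\infty$ and then using continuity in $a$, we get $g(v,a)\ge\theta\|a\|_1$ on $W\times\Delta$. So $\pi(a):=\inf_{v\in W}g(v,a)$ is convex, $\pi\ge\theta\|\cdot\|_1$, and $\pi(0)=0$ by the choice of the $v_j$. As $t\downarrow0$, the quotient $\pi(ta)/t$ decreases to a convex function $\rho(a)\ge\theta\|a\|_1$ with $\rho(0)=0$. This $\rho$ is the pointwise infimum of each family
\[
\mathcal Q_j:=\{a\mapsto g(v,ta)/t:\ v\in W,\ 0<t\le1/j\}.
\]

\textbf{Step 4: the contradiction.} Take $a$, $a^n$, $r^n$ and $q_j=g(w_j,t_j\,\cdot)/t_j$ from Lemma \ref{lem:james}, where $w_j\in W$ and $0<t_j\le1/j$. Let $h$ be a $w^*$-cluster point of the sequence $p_n:=\sum_kr^n_ky_k\in D$. Since $r^n\in P_n$, we have $h\in H$, and we compute $g$ with this $h$. Fix $j$ so large that $t_jT_ha\in N$. Then $f-(w_j+t_jT_ha)$ has a minimizer $x\in X$, so
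\begin{align*}
f^*(w_j+t_jT_ha)&=\la w_j+t_jT_ha,x\ra-f(x),\\
f^*(w_j+t_jT_ha^n)&\ge\la w_j+t_jT_ha^n,x\ra-f(x).
\end{align*}
Subtracting, we obtain for all $n\ge j$
\[
\theta/2\le2^n\big(q_j(a)-q_j(a^n)\big)\le\la T_hr^n,x\ra=\la p_n-h,x\ra .
\]
This is impossible, since $h$ is a $w^*$-cluster point of $(p_n)$.
\end{proof}

The case $V=\{0\}$ gives a pointwise form of Theorem \ref{thm:MW} for conjugate functions. A single algebraic interior point replaces the norm open set.

\begin{corollary}\label{cor:point}
If $x_0^*\in\Att(f)^i$, then every minimizer of $f^{**}-x_0^*$ on $X^\#$ lies in $X$, and every minimizing net of $f-x_0^*$ has a weakly convergent subnet.
\end{corollary}

\begin{proof}
We may assume $x_0^*=0$. Since $\inf f^{**}=\inf f=-f^*(0)$, the first assertion is Theorem \ref{thm:basic} with $V=\{0\}$ and $N=\Att(f)$. A minimizing net eventually lies in a compact sublevel set of $f^{**}$, and its cluster points minimize $f^{**}$.
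\end{proof}

To reach the higher sublevel sets we split $u\in X^\#$ by Fenchel duality. Let $U\subseteq\Att(f)$ be convex and absorbing, and normalize $\inf f=0$, so that $f^*(0)=0$ and $f^{**}\ge0$. For $0\le s<1$ put
\begin{align*}
G_s(u)&:=\sup_{v\in sU}\big(\la v,u\ra-f^*(v)\big),\\
Z_s(u)&:=\{z\in X^\#:f^{**}(z)+\sigma_{sU}(u-z)\le G_s(u)\}.
\end{align*}
The function $G_s$ is lower semicontinuous and $0\le G_s\le f^{**}$. Let $S:=\{1-1/k:k\ge1\}$.

\begin{lemma}\label{lem:split}
In this setting, let $f^{**}(u)\le\gamma<+\infty$.
\begin{enumerate}[label=(\alph*)]
\item For $0\le s<1$, the set $Z_s(u)$ is nonempty and contained in $X$.
\item There are $s\in S$ and $x\in Z_s(u)$ with $\sigma_U(u-x)\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The convex function $y\mapsto\inf_{v\in sU}(f^*(v+y)-\la v,u\ra)$ has the finite value $-G_s(u)$ at $0$, and it is $<+\infty$ on the absorbing set $U$. By the Hahn--Banach theorem it has a subgradient $z\in X^\#$ at $0$. This means that
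\[
f^*(w)-\la v,u\ra\ge-G_s(u)+\la w-v,z\ra\quad\text{for all }w\in X^*,\ v\in sU,
\]
that is, $z\in Z_s(u)$.

Now let $z$ be any element of $Z_s(u)$. Both $f^{**}(z)$ and $\sigma_{sU}(u-z)$ are nonnegative, hence finite. Since $G_s(u)\le G_s(z)+\sigma_{sU}(u-z)$, we get $f^{**}(z)\le G_s(z)$, and so $f^{**}(z)=G_s(z)$. Theorem \ref{thm:basic} applies with $V=sU$ and $N=(1-s)U$; take $\lambda=1/s$ if $s>0$ and $\lambda=2$ if $s=0$. Thus $z\in X$.

(b) For $k\ge2$ put $s_k:=1-1/k$ and pick $z_k\in Z_{s_k}(u)$, so that
\[
f^{**}(z_k)+s_k\,\sigma_U(u-z_k)\le\gamma .
\]
We are done if $\sigma_U(u-z_k)\le\gamma$ for some $k$. Otherwise $f^{**}(z_k)\le\gamma/k$ and $\sigma_U(u-z_k)\le\gamma/s_k$ for all $k$. Then $(z_k)$ has a cluster point $z$, and by lower semicontinuity $f^{**}(z)\le0$ and $\sigma_U(u-z)\le\gamma$. The first inequality says that $z\in Z_0(u)$.
\end{proof}

The last lemma lets us make this splitting uniform along a subsequence. Given a bounded sequence $(x_n)$ in $X$ and an infinite $M\subseteq\N$, let $L(M)$ be the set of cluster points of $(x_n)_{n\in M}$ in $X^\#$. It is nonempty and compact, $L(M')\subseteq L(M)$ when $M'\setminus M$ is finite, and
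\begin{equation}\label{eq:L}
\limsup_{n\in M}\,\la x^*,x_n\ra=\sigma_{L(M)}(x^*)\quad\text{for all }x^*\in X^*.
\end{equation}

\begin{lemma}\label{lem:cluster}
In each assertion below, $M'$ denotes a suitable infinite subset of $M$.
\begin{enumerate}[label=(\alph*)]
\item Each nonempty relatively open subset of $L(M)$ contains some $L(M')$.
\item Each bounded lower semicontinuous function on $L(M)$ is constant on some $L(M')$.
\item If $L(M)\subseteq K+C$, where $K,C\subseteq X^\#$ are compact and $K$ is fragmentable, then $L(M')\subseteq x+C$ for some $x\in K$ and some $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a point of the given set and a closed neighborhood $O$ of it in $X^\#$ such that $O\cap L(M)$ lies in that set. Put $M':=\{n\in M:x_n\in O\}$.

(b) Call the function $\varphi$. By (a), the set $\{\varphi>\sup_{L(M)}\varphi-1\}$ contains some $L(M_1)$. Repeat inside $L(M_1)$ with $1/2$ in place of $1$, and so on, and take a diagonal set.

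(c) By compactness and Zorn's lemma, there is a minimal compact $K'\subseteq K$ with $L(M)\subseteq K'+C$. Choose a nonempty relatively open $O\subseteq K'$ whose closure $K_1$ has diameter at most $1$ in the fragmenting metric. By minimality, the relatively open set $L(M)\setminus((K'\setminus O)+C)$ is nonempty. By (a) it contains some $L(M_1)$, and then $L(M_1)\subseteq K_1+C$. Iterating gives decreasing sets $M_j$ and decreasing compact sets $K_j$ of diameter at most $1/j$, with $L(M_j)\subseteq K_j+C$. Then $\bigcap_jK_j$ is a singleton $\{x\}$, and $\bigcap_j(K_j+C)=x+C$ by compactness. Take a diagonal set.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $U\subseteq X^*$ be convex and absorbing, assume that $f-x^*$ has a minimizer for each $x^*\in U$, and let $\gamma\ge0$.
\begin{enumerate}[label=(\roman*)]
\item Every $u\in X^\#$ with $f^{**}(u)\le\inf f+\gamma$ lies in $X+\gamma U^\bullet$. In particular, $\lev_f(\inf f+\gamma)$ is bounded and its closure in $X^\#$ is contained in $X+\gamma U^\bullet$.
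\item If $\limsup_nf(x_n)\le\inf f+\gamma$, there are a subsequence $(x_{n_k})$ and a nonempty weakly compact set $K\subseteq X$ such that
\[
\limsup_k\,\la x^*,x_{n_k}\ra\le\sigma_K(x^*)+\gamma\quad\text{for all }x^*\in U.
\]
\item If $X$ is a Fr\'echet space, $K$ can be taken to be a singleton in (ii).
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\inf f=0$. Assertion (i) follows from Lemma \ref{lem:split}.

In (ii), the sequence $(x_n)$ is bounded and $f^{**}\le\gamma$ on $L(\N)$. By Lemma \ref{lem:cluster}(b) and a diagonal set, there is $M$ such that each $G_s$, $s\in S$, has a constant value $m_s$ on $L(M)$. Put $K_s:=\bigcup_{u\in L(M)}Z_s(u)$. This is the projection of the closed subset
\[
\{(z,u):u\in L(M),\ f^{**}(z)+\sigma_{sU}(u-z)\le m_s\}
\]
of the compact set $\{f^{**}\le\gamma\}\times L(M)$. By Lemma \ref{lem:split}(a), $K_s$ is therefore a nonempty weakly compact subset of $X$. By Lemma \ref{lem:split}(b), the countably many compact sets $K_s+\gamma U^\bullet$, $s\in S$, cover $L(M)$. By Baire's theorem one of them contains a nonempty relatively open subset of $L(M)$. Lemma \ref{lem:cluster}(a) then gives $M'$ with
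\[
L(M')\subseteq K_s+\gamma U^\bullet ,
\]
and (ii) follows from \eqref{eq:L}. For (iii), apply \ref{P3} and Lemma \ref{lem:cluster}(c) to this inclusion.
\end{proof}

If $U=K^\circ$ with $K\subseteq X$ circled, convex and weakly compact, then $U^\bullet=K\subseteq X$. So (i) contains Theorem \ref{thm:PT}, for all quasi-complete spaces. If $X$ is a Banach space and $U=rB_{X^*}$, it shows that each point of the $w^*$-closure of $\lev_f(\inf f+\gamma)$ in $X^{**}$ is within distance $\gamma/r$ of $X$. Assertions (ii) and (iii) identify the convex sets that may be used in Theorem \ref{thm:PT}.

\begin{theorem}\label{thm:char}
Let $U\subseteq X^*$ be convex and $x_0^*\in U^i$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every proper $f$ with $U\subseteq\Att(f)$, all sublevel sets of $f-x_0^*$ are relatively weakly compact.
\item A bounded sequence $(x_n)$ in $X$ is relatively weakly compact whenever, for some nonempty weakly compact $K\subseteq X$,
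\[
\sup_{x^*\in U}\Big(\limsup_n\,\la x^*,x_n\ra-\sigma_K(x^*)\Big)<+\infty .
\]
\end{enumerate}
If $X$ is a Fr\'echet space, they are also equivalent to:
\begin{enumerate}[label=(\alph*),resume]
\item A bounded sequence $(x_n)$ in $X$ is relatively weakly compact whenever
\[
\sup_{x^*\in U}\limsup_n\,\la x^*,x_n\ra<+\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since the sequences and the sets $K$ are bounded, (b) and (c) are unaffected by translating $U$. So we may assume $x_0^*=0$.

(a)$\Rightarrow$(b). Let $c$ be the supremum in (b); it is nonnegative as $0\in U$. Define $f:=0$ on $K$, $f:=c+1$ on $\{x_n:n\ge1\}\setminus K$, and $f:=+\infty$ elsewhere. If $x^*\in U$, then $\la x^*,x_n\ra-c-1<\sigma_K(x^*)$ for all but finitely many $n$. Hence $x^*-f$ attains its supremum, either on $K$ or at one of finitely many points $x_n$. So $U\subseteq\Att(f)$, and $(x_n)$ lies in the relatively weakly compact set $\lev_f(c+1)$.

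(b)$\Rightarrow$(a). By Theorem \ref{thm:main}(ii) and (b), each sequence in a sublevel set of $f$ has a relatively weakly compact subsequence. Apply \ref{P2}.

Clearly (b)$\Rightarrow$(c). In a Fr\'echet space, Theorem \ref{thm:main}(iii) gives a subsequence and a point $x$ such that (c) applies to $(x_{n_k}-x)$. Then \ref{P2} yields (a).
\end{proof}

For a Banach space $X$, let $\tau_0$ be the topology on $X^*$ of uniform convergence on the circled convex weakly compact subsets of the Banach space $X^{**}$. It is finer than both the Mackey topology $\tau(X^*,X)$ and the weak topology $\sigma(X^*,X^{**})$. The next corollary strictly enlarges the class of sets $U$ in Theorem \ref{thm:PT} for every nonreflexive weakly sequentially complete space, such as $L^1[0,1]$.

\begin{corollary}\label{cor:wsc}
Let $X$ be a Banach space. If $U\subseteq\Att(f)$ is $\tau_0$-open and $x^*\in U$, then every sequence in a sublevel set of $f-x^*$ has a weakly Cauchy subsequence. Moreover, the following are equivalent.
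\begin{enumerate}[label=(\alph*)]
\item $X$ is weakly sequentially complete.
\item Theorem \ref{thm:PT} holds in $X$ for all $\tau_0$-open sets $U$.
\item Theorem \ref{thm:PT} holds in $X$ for all $\sigma(X^*,X^{**})$-open sets $U$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $x^*=0$. Take a circled convex weakly compact $C\subseteq X^{**}$ with $C^\circ\subseteq U$. The weak topology of $X^{**}$ and the topology of $X^\#$ agree on $C$, and $(C^\circ)^\bullet=C$. For a sequence in $\lev_f(\inf f+\gamma)$, Theorem \ref{thm:main}(iii) gives $M$ and $x\in X$ with $L(M)\subseteq x+\gamma C$. This set is fragmentable by \ref{P3}. By Lemma \ref{lem:cluster}(c) some $L(M')$ is a singleton, so $(x_n)_{n\in M'}$ is weakly Cauchy.

Together with \ref{P2}, this proves (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume (c), and let $(x_n)$ be weakly Cauchy with limit $u\in X^{**}$. Theorem \ref{thm:char}, applied to $U=\{x^*:\la x^*,u\ra<1\}$, shows that $(x_n)$ is relatively weakly compact. Hence $u\in X$.
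\end{proof}

There is also a directional consequence. For $D\subseteq X$ it reduces to the conic James theorem of \cite{Ori} and \cite{PT}. For $D\subseteq X^{**}$ it may be compared with \cite[Section 5]{COP}.

\begin{corollary}
Let $D\subseteq X^\#$ be nonempty, compact and convex, with $0\notin D$, and let $A\subseteq X$ be nonempty and bounded. If every $x^*$ with $\sigma_D(x^*)<0$ attains its supremum on $A$, then the closure of $A$ in $X^\#$ is contained in $X+\R_+D$.
\end{corollary}

\begin{proof}
The convex cone $U:=\{\sigma_D<0\}$ is nonempty by separation, and $U=U^i$. Fix $x_0^*\in U$. An element of $(U-x_0^*)^\bullet$ is bounded above on $U$, hence nonpositive on $U$, and therefore on $\{\sigma_D\le0\}$. By the bipolar theorem it lies in the closed convex cone $\R_+D$. Apply Theorem \ref{thm:main}(i) to $\delta_A-x_0^*$ and $U-x_0^*$.
\end{proof}

Some completeness is needed already in James' theorem \cite{James2}. The following examples concern the other features of Theorems \ref{thm:main} and \ref{thm:char}.

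\begin{example}[The constant is optimal]
Take $X=\ell_1$, $f=\|\cdot\|_1$, $U=B_{\ell_\infty}$ and $x_n=\gamma e_n$. Let $x_m^*\in U$ be the sequence equal to $1$ from the $m$th place on and to $0$ before. Then $\lim_n\la x_m^*,x_n\ra=\gamma$. Weakly compact sets $K\subseteq\ell_1$ are norm compact, so $\sigma_K(x_m^*)\to0$. Hence the error $\gamma$ in Theorem \ref{thm:main}(ii) cannot be lowered. Nor can it in (i), since the cluster points of $(x_n)$ are at distance $\gamma$ from $X$.
\end{example}

\begin{example}[The algebraic interior is needed]
Let $X=\ell_1$ and let $U\subseteq\ell_\infty$ be the subspace of sequences with finitely many values. Then $U\subseteq\Att(\delta_{B_X})$, so (a) of Theorem \ref{thm:char} fails with $x_0^*=0$. Yet (b) holds. By homogeneity and the density of $U$, its hypothesis gives $\limsup_n\la x^*,x_n\ra\le\sigma_K(x^*)$ for all $x^*\in\ell_\infty$. So all cluster points of $(x_n)$ lie in the closed convex hull of $K$, which is weakly compact.
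\end{example}

\begin{example}[Convexity is needed]
Let $X=c_0$, $s_n:=e_1+\dots+e_n$ and
\[
U:=\bigcup_{n\ge1}\Big\{a\in\ell_1:\sum_{k>n}a_k<1/n\Big\}.
\]
This set is weakly open and star-shaped about $0$. Let $f(s_n):=-1/n$, and $f:=+\infty$ elsewhere. For $a\in U$, some term of the sequence $\la a,s_n\ra+1/n$ exceeds its limit. So $U\subseteq\Att(f)$. As $\lev_f(0)=\{s_n:n\ge1\}$, condition (a) of Theorem \ref{thm:char} fails with $x_0^*=0$.

To check (b), let $(x_n)$ and $K$ be as there, with $K$ convex by Krein's theorem, and let $u\in\ell_\infty$ be a cluster point of $(x_n)$. Write $\mathbf 1=(1,1,\dots)$. Since $U$ contains the kernel of $\mathbf 1-s_n$, we have $u\le\sigma_K$ on this kernel. By separation, $u\in K+\lambda_n(\mathbf 1-s_n)$ for some $\lambda_n\in\R$. Necessarily $\lambda_n=\lim_ku_k=:\lambda$. So all $\lambda s_n$ lie in the weakly compact subset $K+\lambda\mathbf 1-u$ of $c_0$. This forces $\lambda=0$, that is, $u\in c_0$.
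\end{example}

\begin{example}[The set $K$ is needed in nonmetrizable spaces]
Let $Y:=\ell_\infty/c_0$. Give $Y^*=c_0^\perp\subseteq\ell_\infty^*$ the Mackey topology $\tau(Y^*,Y)$, for which it is complete by Grothendieck's theorem. Let $X:=\ell_1\times Y^*$, so that $X^*=\ell_\infty\times Y$, and let
\[
U:=\{(a,b)\in X^*:\|[a]-b\|_Y\le1\}.
\]
With the weakly compact set $K:=\{0\}\times B_{Y^*}$, we have $\limsup_na_n\le\sigma_K(a,b)+1$ on $U$. So the sequence $(e_n,0)$ violates (b) of Theorem \ref{thm:char}.

However, (c) holds. Let $(x_n,\mu_n)$ satisfy its hypothesis. Since $U$ contains the subspace $\{(a,[a]):a\in\ell_\infty\}$, the sequence $(x_n+\mu_n)$ is $w^*$-null in $\ell_\infty^*$. Phillips' lemma \cite[Chapter VII]{Die} gives $\sum_k|(x_n+\mu_n)(e_k)|=\|x_n\|_1\to0$. The bounded sequence $(\mu_n)$ is relatively $\sigma(Y^*,Y)$-compact, so $(x_n,\mu_n)$ is relatively weakly compact. Thus (c) does not imply (a), and Theorem \ref{thm:main}(iii) fails in this complete space.
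\end{example}

We end with the announced characterization of reflexivity. Recall that a Banach space whose separable subspaces have separable duals is an Asplund space, so every continuous convex function on it has a point of Fr\'echet differentiability \cite[Chapter 2]{Phelps}. This applies when $X^{**}/X$ is finite-dimensional, since every closed subspace of $X$ then has finite codimension in its bidual.

\begin{corollary}\label{cor:refl}
A nonzero Banach space $X$ is reflexive if and only if the norm-attaining functionals contain a nonempty relatively $\sigma(X^*,X^{**})$-open subset of the unit sphere $S_{X^*}$.
\end{corollary}

\begin{proof}
Only sufficiency needs a proof. Let $W$ be a weakly open set such that $W\cap S_{X^*}$ is nonempty and consists of norm-attaining functionals. Pick $e^*\in W$ with $\|e^*\|<1$. There are a finite-dimensional subspace $E\subseteq X^{**}$ and $\epsilon>0$ such that $e^*+U\subseteq W$, where
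\[
U:=\{y\in X^*:|\la y,e\ra|\le\epsilon\|e\|\text{ for all }e\in E\}.
\]
Put $p(u):=\|u\|-\la e^*,u\ra\ge(1-\|e^*\|)\|u\|$ for $u\in X^{**}$, and $f:=p+\delta_{\{p\le1\}}$ on $X$.

We claim that $U\subseteq\Att(f)$. Let $y\in U$. If $\|e^*+y\|\le1$, then $y\le p$ and $0$ minimizes $f-y$. Otherwise $e^*+ty\in W\cap S_{X^*}$ for some $t\in\,]0,1[$, and this functional attains its norm. Hence $ty\le p$ on $X$, with equality at some $x_0$ with $p(x_0)=1$. On $\dom f$ we get $f-y\ge(1-1/t)p\ge1-1/t$, with equality at $x_0$. The claim follows.

We have $f^{**}\ge p$ on $X$. By Goldstine's theorem, $f^{**}(u)\le p(u)$ for $u\in X^{**}$ with $p(u)<1$. Moreover $\sigma_U\ge\epsilon\|\cdot\|$ on $X^{**}$, and $\sigma_U=+\infty$ off $E$. Apply Lemma \ref{lem:split}(a) with $s=1/2$ and use homogeneity. For each $u\in X^{**}$ we obtain $x\in X$ with
\begin{equation}\label{eq:refl}
u-x\in E\quad\text{and}\quad p(x)+\tfrac\epsilon2\|u-x\|\le p(u).
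\end{equation}
In particular $X^{**}=X+E$, so $X$ is an Asplund space.

Suppose that $X$ is not reflexive. Choose $e\in E\setminus X$ and let $d:=\operatorname{dist}(e,X)>0$. Put $G:=E\cap X$ and $q(u):=\min_{g\in G}p(u+g)$ for $u\in X^{**}$. The function $q$ is convex and Lipschitz. It is $w^*$-lower semicontinuous on bounded sets, because $G$ is finite-dimensional and $p$ is coercive and $w^*$-lower semicontinuous.

Let $w\in X$, $t\in\R$ and $g\in G$, and take $x$ as in \eqref{eq:refl} for $u=w+te+g$. Then $w-x\in G$, so $p(x)\ge q(w)$, and $\|u-x\|\ge|t|d$. Minimizing over $g$ gives $q(w+te)\ge q(w)+\epsilon d|t|/2$. Therefore
\begin{equation}\label{eq:rough}
q(w+te)+q(w-te)-2q(w)\ge\epsilon dt\quad\text{for all }w\in X,\ t>0.
\end{equation}
Now let $w$ be a point of Fr\'echet differentiability of $q|_X$. For some $t>0$,
\[
q(w+tx)+q(w-tx)-2q(w)\le\epsilon dt/2\quad\text{for all }x\in X\text{ with }\|x\|\le\|e\|.
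\]
By Goldstine's theorem and lower semicontinuity, this also holds with $e$ in place of $x$, which contradicts \eqref{eq:rough}.
\end{proof}

\end{document}
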